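\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\uc}{\underline{c}}
\DeclareMathOperator{\Inv}{\mathsf{Inv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trip}{\mathsf{trip}}
\DeclareMathOperator{\prom}{\mathsf{prom}}

\title{The $\mathfrak{sl}_4$ web basis from pairs of noncrossing matchings}
\author{Claude}
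\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz, Pechenik, Pfannerer, Striker, and Swanson proved that top fully reduced hourglass plabic graphs give a rotation-invariant basis for the tensor invariants of $U_q(\fsl_4)$. We give a short proof. A choice of base point splits a reduced web into a red and a blue noncrossing matching. We show that these matchings, with the directions of the strands at the boundary, record the leading term of the invariant and determine the web up to moves. The proof uses no growth rules, crystals, tableaux, or theory of plabic graphs. The bijection with fluctuating tableaux follows as an application.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Webs are plane graphs that represent tensor invariants of quantum groups. Noncrossing matchings give a basis of invariants for $\fsl_2$, and Kuperberg's non-elliptic webs \cite{Kup} give one for $\fsl_3$. Both families are closed under rotation. A basis with this property for $\fsl_4$ was found only recently, by Gaetz, Pechenik, Pfannerer, Striker, and Swanson \cite[Thm.~A]{GPPSS}. Our purpose is to give a simpler proof of their theorem.

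\begin{introthm}[See Section~\ref{sec:basis}]\label{thm:A}
For every type $\uc$, the invariants of the top fully reduced hourglass plabic graphs of type $\uc$ form a rotation-invariant basis $\mathscr{B}_q^{\uc}$ of $\Inv_{U_q(\fsl_4)}(\bigwedge\nolimits_q^{\uc}V_q)$.
\end{introthm}

The only facts about quantum groups that we use are the standard generators and skein relations for webs. With one further paragraph of bookkeeping for each of its claims, the argument also recovers the part of \cite[Thm.~B]{GPPSS} that does not mention growth rules.

\begin{introthm}[See Section~\ref{sec:tableaux}]\label{thm:B}
There is a bijection from move-equivalence classes of fully reduced hourglass plabic graphs of type $\uc$ to $4$-row rectangular fluctuating tableaux of type $\uc$ that carries trip permutations to promotion permutations and rotation to promotion.
\end{introthm}

\subsection{Two matchings}
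Spanning in Theorem~\ref{thm:A} follows from the skein relations, so the difficulty is linear independence. A web can be redrawn as a system of crossing strands with an arrow on each edge. Direct each strand from its smaller endpoint to its larger one. Color an edge red if this direction agrees with its arrow, and blue otherwise. The edges of each color then join up into noncrossing arcs. In effect we have restricted from $\fsl_4$ to $\fsl_2\times\fsl_2$, where an extremal component of the web becomes a pair of Temperley--Lieb diagrams. This identifies the leading term of the invariant, and shows that its coefficient is $\pm q^a$.

It remains to prove that webs with the same leading term are related by moves. We show that the arcs for one base point determine the arcs for the next. We then remove a crossing next to the boundary and use induction. There is only one case in which this crossing might be oriented differently in the two webs. After a change of base point that case is detected by an arc, and square moves along the arc remove the difference.

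\subsection{Earlier work}
There are two proofs of Theorem~\ref{thm:A} in \cite{GPPSS}. The first uses $88$ short growth rules and two infinite families, verified with crystals and a computer. The second \cite[\S7.2]{GPPSS} avoids the growth rules and gives no leading terms. It still needs Postnikov's classification of reduced plabic graphs \cite{Pos}, the promotion permutations of \cite{Fluct}, and the long inductive analysis of separation labelings in \cite[\S4]{GPPSS}. Our Sections~\ref{sec:arcs} and~\ref{sec:unique} replace all of these. We do not reprove the growth rules themselves.

We keep from \cite{GPPSS} the six-vertex model, the criterion of Proposition~\ref{prop:taut}, the use of Newman's lemma for top webs, and the plan of the spanning argument, and we include proofs. Lemma~\ref{lem:descend} is an analogue of their monotonicity property. The six-vertex model appeared earlier in Hagemeyer's thesis \cite{Hag}, which uses a generalized diamond lemma to obtain $\fsl_4$ bases, depending on choices, from webs with a minimal number of vertices. The lens argument in Section~\ref{sec:config} goes back to Steinitz; see \cite{CIM}.

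Reading leading terms from curves on a web goes back to Khovanov and Kuperberg \cite{KK} for $\fsl_3$. It is developed for $\fsl_n$ in the strandings of Russell and Tymoczko \cite{RT} and in \cite{Bo}. Our arcs are curves of this kind for the first and third simple roots. Distances from a base face were used in \cite{KK,PPR,FKK}, and the effect of moving the base face was studied for $\fsl_3$ in \cite{PPR}. What appears to be new here is the direct construction of the arcs from the strands and their use in Section~\ref{sec:unique}.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the definitions and the skein relations. Section~\ref{sec:config} passes to six-vertex configurations. Section~\ref{sec:arcs} finds the leading term, and Section~\ref{sec:unique} shows that it determines the move-equivalence class. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:basis}. Section~\ref{sec:tableaux}, which is not needed for Theorem~\ref{thm:A}, proves Theorem~\ref{thm:B}.

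\section{Preliminaries}\label{sec:prelim}

Let $V_q$ be the standard $U_q(\fsl_4)$-module over $\mathbb{C}(q)$, and write $\bigwedge_q^{-c}V_q$ for the dual of $\bigwedge_q^cV_q$. A \emph{type} is a sequence $\uc$ with entries in $\{\pm1,\dots,\pm4\}$. Put
\[
\bigwedge\nolimits_q^{\uc}V_q=\bigotimes\nolimits_i\bigwedge\nolimits_q^{c_i}V_q,\qquad
\Inv_{U_q(\fsl_4)}\Big(\bigwedge\nolimits_q^{\uc}V_q\Big)=\Hom_{U_q(\fsl_4)}\Big(\bigwedge\nolimits_q^{\uc}V_q,\mathbb{C}(q)\Big).
\]

\subsection{Hourglass plabic graphs}
An \emph{hourglass plabic graph} is a plane graph in a disk, properly colored black and white, whose edges have positive multiplicities that sum to $4$ at each internal vertex. The boundary vertices are numbered clockwise, and each lies on one edge. The multiplicities of these edges, signed $+$ at black boundary vertices and $-$ at white ones, form the type. An edge of multiplicity $1$ is \emph{simple}, and the other edges are \emph{hourglasses}. An internal vertex on exactly two edges is \emph{bivalent}. A component is \emph{isolated}, and a face is \emph{interior}, if it misses the boundary circle.

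\emph{Move-equivalence} $\sim$ is generated by the following moves.
\begin{itemize}
\item \emph{Contraction.} Delete a bivalent vertex with distinct internal neighbors and identify these neighbors. Or replace a path through two bivalent vertices, with multiplicities $a,4-a,a$, by one edge of multiplicity $a$.
\item \emph{Benzene move.} On a hexagonal face whose multiplicities alternate between $1$ and $2$, exchange the two multiplicities.
\item \emph{Square move.} On a face bounded by four simple edges, reverse the colors of the corners. Join each corner by a $2$-hourglass to a new vertex of its former color, which takes over its other edges.
\end{itemize}
The square moves in \cite{GPPSS} are this move combined with contractions. A graph is \emph{contracted} if no contraction applies. Overlapping contractions give the same result, so a graph without isolated components has a unique contracted form.

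\begin{remark}
The contractions in \cite{GPPSS} also allow $a=0,4$. These only create, delete, or reconnect $4$-hourglasses. A $4$-hourglass is an entire component, lies on no cycle, and represents the trivial module. We therefore disregard these moves, and we replace any $4$-hourglass between two boundary vertices by two $4$-hourglasses ending at internal leaves.
\end{remark}

\begin{definition}[\cite{GPPSS}]
A graph $G$ without isolated components is \emph{fully reduced} if no $G'\sim G$ has a $4$-cycle containing an hourglass. It is \emph{top fully reduced} if it is also contracted and has no benzene face whose hourglasses run clockwise from white to black.
\end{definition}

\subsection{Web invariants}
Reading the internal vertices of $G$ as exterior products and coproducts gives an invariant $[G]_q$ \cite{CKM,FLL}. Its sign depends on a choice of tags. Throughout, including in Theorem~\ref{thm:A}, invariants of graphs are taken up to sign. \emph{Rotation-invariance} means that the cyclic shift of tensor factors carries $\mathscr{B}_q^{\uc}$ to the basis of the shifted type.

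A \emph{forest replacement} at an interior face bounded by a cycle replaces a small disk around that face by a forest with the same legs. It lowers the \emph{cycle rank} (first Betti number) of the graph, whereas the moves preserve it. We use the following known facts.
\begin{itemize}
\item[(W1)] The invariants of the graphs of type $\uc$ span $\Inv_{U_q(\fsl_4)}(\bigwedge_q^{\uc}V_q)$. The cyclic shift acts on them by rotating the graph.
\item[(W2)] Contractions and square moves preserve $\pm[G]_q$. An isolated component contributes a scalar factor.
\item[(W3)] If a face of $G$ is bounded by a cycle with multiplicities $(1,1)$, $(1,2)$, $(1,1,1,2)$, or $(1,2,1,2)$, then $[G]_q$ is a linear combination of invariants of forest replacements.
\item[(W4)] If $G$ and $G'$ differ by a benzene move, then $[G]_q$ equals $\pm[G']_q$ plus a linear combination of invariants of forest replacements.
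\end{itemize}
Fact (W1) is the fullness of the pivotal functor of \cite[\S3]{CKM}. Facts (W2) and (W3) come from the relations \cite[(2.3)--(2.10)]{CKM}. In particular, the squares $(1,1,1,1)$, $(1,1,1,2)$, and $(1,2,1,2)$ are the cases $(k,l)=(2,2)$, $(3,2)$, and $(3,1)$ of the square switch \cite[(2.10)]{CKM} with $r=s=1$. Fact (W4) is Kim's hexagon relation \cite{Kim}, which is displayed in \cite[\S1.3]{GKWZ}.

\section{Six-vertex configurations}\label{sec:config}

In this section we redraw webs as systems of crossing strands and collect the elementary properties of the reduced ones.

\subsection{Reduced configurations}
A \emph{configuration} is a directed plane graph in a disk, with \emph{boundary points} $b_1,\dots,b_n$ of degree one in clockwise order. Every other vertex has degree four and is a source, a sink, or \emph{transmitting}, which means that it has two adjacent incoming edges and two adjacent outgoing edges. From now on ``vertex'' refers to these four-valent vertices. We call the edge directions \emph{arrows}. The \emph{type} records the arrows at the boundary.

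A sector at a vertex is \emph{mixed} if one of its two arrows points in and the other points out. Mixed sectors occur only at transmitting vertices, in opposite pairs. A \emph{strand} is a path that goes straight through every vertex.

There are two moves, both at faces bounded by cycles, and they generate an equivalence $\sim$. A \emph{Yang--Baxter move} applies to a triangular face bounded by a directed cycle. It slides one side across the opposite vertex, and the three strands keep their directions. An \emph{ASM move} applies to a quadrilateral face with no mixed sector, and reverses its four arrows.

\begin{definition}
A face is \emph{bad} if it is bounded by a loop, a $2$-cycle, or a $3$-cycle that is not directed. A configuration $D$ is \emph{reduced} if it has no isolated component and no $D'\sim D$ has a bad face.
\end{definition}

\begin{proposition}\label{prop:taut}
A reduced configuration has the following properties.
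\begin{itemize}
\item[(P1)] No strand is closed or crosses itself, and no two strands cross twice.
\item[(P2)] The triangle formed by any three pairwise crossing strands is a directed cycle.
\end{itemize}
\end{proposition}

The proof uses the following lemma.

\begin{lemma}\label{lem:clear}
In a reduced configuration, let $R$ be a disk bounded by two strand segments $\alpha,\beta$ issuing from one vertex, and possibly by a third side. Suppose that the edges inside $R$ form a nonempty set of simple strand segments, called \emph{chords}, each running from the interior of $\alpha$ to the interior of $\beta$, and that no two chords cross twice. Then a Yang--Baxter move lowers the number of faces in $R$, and the remaining chords satisfy the same conditions.
\end{lemma}

\begin{proof}
It suffices to find a triangular face of $R$ with a side on $\alpha$, since such a face is directed. If no chords cross, the chord nearest the common vertex cuts one off. Otherwise, for each chord $a$ that is crossed, let $b$ be the first chord it meets after leaving $\alpha$, and let $T(a)$ be the triangle bounded by $a,b,\alpha$. Choose $a$ with $T(a)$ minimal. A chord entering $T(a)$ cannot cross the side on $a$, so it crosses both $b$ and $\alpha$. If there were such a chord, we would have $T(b)\subsetneq T(a)$. Hence $T(a)$ is a face.
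\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taut}]
A \emph{lens} is a disk bounded by a cycle that goes straight at all but at most two vertices, its \emph{corners}. A failure of (P1) produces a lens. Among all lenses in all equivalent configurations, choose $R$ with the fewest faces. It is not a single face, since that face would be bad. By minimality, the strand segments inside $R$ are simple, are not closed, and cross pairwise at most once. Each of them cuts $R$ into two disks, and each disk has at least three corners. An end of the segment raises the total number of corners by two if it is not a corner of $R$, and by zero if it is. So $R$ has two corners, and every segment joins the interiors of its two sides. Lemma~\ref{lem:clear} now contradicts minimality. This proves (P1).

If (P2) fails, choose an undirected triangle $T$ with the fewest faces, again among all equivalent configurations. It is not a single face. Every strand through $T$ cuts off a smaller triangle, which is directed. Hence the vertices in the interiors of the sides of $T$ are transmitting, and each side is a directed path. Since $T$ is not directed, exactly one of its corners is mixed, and every strand through $T$ must cut off this corner. Lemma~\ref{lem:clear} shrinks $T$ without changing the directions of its sides, a contradiction.
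\end{proof}

\begin{corollary}\label{cor:ear}
If the strands at $b_i$ and $b_{i+1}$ cross in a reduced configuration, then after Yang--Baxter moves they cross at a vertex adjacent to both $b_i$ and $b_{i+1}$. Pushing the boundary past this vertex leaves a reduced configuration.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:clear} repeatedly to the region bounded by the two strands and the boundary segment $b_ib_{i+1}$. Moves and bad faces of the smaller configuration are also moves and bad faces of the larger one.
\end{proof}

Call a configuration \emph{top} if no triangular face is directed clockwise.

\begin{lemma}\label{lem:top}
Every reduced configuration is equivalent to a top one. Two equivalent top reduced configurations are related by ASM moves alone.
\end{lemma}

\begin{proof}
A Yang--Baxter move reverses the sense of its own triangle and of no other triangle of strands. So every sequence of moves at clockwise faces terminates. Two directed triangular faces with a common vertex have opposite senses, so moves at distinct clockwise faces commute. By Newman's lemma \cite{New}, all maximal sequences starting from $D$ end at the same configuration $D^{\mathrm{top}}$. In particular, Yang--Baxter moves do not change $D^{\mathrm{top}}$.

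A face admitting an ASM move shares no vertex with a directed triangular face. Indeed, they cannot occupy opposite sectors, since just one of these would be mixed, and they cannot share an edge, since the ASM move would make the triangle bad. So the two kinds of moves commute, and an ASM move on $D$ changes $D^{\mathrm{top}}$ by an ASM move.
\end{proof}

\subsection{From graphs to configurations}
Let $G$ be a contracted graph without isolated components. Expand each hourglass between two boundary vertices by an inverse contraction. Then split each boundary hourglass into a \emph{claw} of simple edges, with separate boundary vertices and a common internal endpoint. Every internal vertex now has either four simple edges, or two simple edges and a $2$-hourglass. Direct the simple edges from black to white, and shrink each hourglass to a transmitting vertex. The result is a configuration $D(G)$, from which $G$ can be recovered given its type.

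Every configuration $D$ comes from a graph with simple boundary edges, and we write $[D]_q$ for the invariant of that graph. Then
\begin{equation}\label{eq:claw}
[D(G)]_q=\pm[G]_q\circ\mu,
\end{equation}
where $\mu$ is the surjection onto $\bigwedge_q^{\uc}V_q$ given by the exterior product on each claw.

The interior faces of $G$ and $D(G)$ correspond, and a mixed sector of a face comes from an hourglass on its border. Thus Yang--Baxter moves lift to benzene moves, ASM moves lift to square moves followed by contractions, and clockwise triangular faces lift to clockwise benzene faces. Bad faces lift to the four kinds of faces in (W3).

\begin{lemma}\label{lem:dict}
The graph $G$ is fully reduced if and only if $D(G)$ is reduced. In that case a contracted graph $G'$ of the same type satisfies $G'\sim G$ if and only if $D(G')\sim D(G)$.
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if it is a $2$-cycle, or a $4$-cycle containing an hourglass. Expanding an edge of a $2$-cycle gives a short $4$-cycle, so fully reduced graphs are those whose class contains no short cycle. If $D(G)$ is not reduced, lifting moves produces a face as in (W3), and hence a short cycle.

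Suppose that $D(G)$ is reduced. Let $\mathcal S$ be the set of graphs whose contracted form $H$ has $D(H)\sim D(G)$. A short cycle in such an $H$ would give a loop, a $2$-cycle, or an undirected $3$-cycle in $D(H)$, contrary to Proposition~\ref{prop:taut}. A graph with a short cycle still has one after a contraction, so no member of $\mathcal S$ has a short cycle.

The set $\mathcal S$ is closed under contractions and their inverses. A square or benzene face of a member of $\mathcal S$ survives in the contracted form, because none of its vertices is bivalent and identifying two of them would create a $2$-cycle. The move at this face commutes with the contractions. So $\mathcal S$ is closed under all moves. As moves of $D(G)$ lift, $\mathcal S$ is exactly the class of $G$.
\end{proof}

\section{Arcs and leading terms}\label{sec:arcs}

Fix a reduced configuration $D$. In this section we decompose it into red and blue arcs and read off the leading term of $[D]_q$.

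\subsection{Flow and depth}
Let $F_k$ be the face at the boundary segment $b_kb_{k+1}$, and call $F_0=F_n$ the \emph{base face}. If a strand joins $b_i$ to $b_j$ with $i<j$, then $b_i$ is its \emph{opener} and $b_j$ is its \emph{closer}. We direct it from $b_i$ to $b_j$ and call this direction the \emph{flow}. The words ``enter'', ``leave'', ``before'', and ``after'' at a vertex refer to the flow. One strand is \emph{earlier} than another if it opens first. The \emph{inside} of a strand is the side away from $F_0$, which is to the left of the flow.

At a crossing of an earlier strand $s$ with a later strand $x$, the strand $s$ passes to the inside of $x$, and $x$ passes to the outside of $s$. An edge at this vertex is \emph{lower} if it lies inside the other strand, and \emph{upper} otherwise. So $s$ enters by an upper edge and leaves by a lower one, and $x$ does the opposite; see Figure~\ref{fig:vertex}.

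\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
\draw[->] (-1,1) node[left]{$s$} -- (1,-1);
\draw[->] (-1,-1) node[left]{$x$} -- (1,1);
\node at (0,.7){\scriptsize $d$};
\node at (-.85,0){\scriptsize $d+1$};
\node at (.85,0){\scriptsize $d+1$};
\node at (0,-.85){\scriptsize $d+2$};
\begin{scope}[xshift=4cm]
\draw[red,thick] (-1,1)--(1,-1);
\draw[blue,thick,dashed] (-1,-1)--(1,1);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[red,thick] (-1,1) .. controls (0,0) .. (-1,-1);
\draw[blue,thick,dashed] (1,1) .. controls (0,0) .. (1,-1);
\end{scope}
\end{tikzpicture}
\caption{The flow and the depths at a vertex (left), a straight vertex (middle), and a turning vertex (right), drawn up to reflection. The two curves at a turning vertex may also have the same color.}
\label{fig:vertex}
\end{figure}

The \emph{depth} $d(F)$ of a face is the number of strands that have $F$ on their inside. It changes by one across each edge.

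\begin{lemma}\label{lem:depth}
Every face other than $F_0$ has a shallower neighbor, and every interior face has a deeper neighbor. In particular, $d(F)$ is the distance from $F_0$ to $F$ in the dual graph.
\end{lemma}

\begin{proof}
If all neighbors of $F$ are deeper, we can walk around $F$ with the flow. At each vertex the walk uses the two upper edges, so it passes to a later strand. If it reaches a closer $b_k$ with $k\ne n$, it resumes at $b_{k+1}$, which opens a still later strand. Since the walk closes up, $F=F_0$. If $F$ is interior and all its neighbors are shallower, the walk passes to an earlier strand at every vertex, which is impossible.
\end{proof}

\subsection{The arcs}
Color an edge \emph{red} if its arrow agrees with the flow, and \emph{blue} otherwise. The allowed vertices fall into two kinds.
\begin{itemize}
\item At a \emph{straight} vertex the two entering edges have different colors, and each strand keeps its color. Here we join the edges along the strands.
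\item At a \emph{turning} vertex the two entering edges have the same color, and so do the two leaving edges. Here we join the two entering edges, and we join the two leaving edges.
\end{itemize}
This divides the edges into monochromatic curves, and curves of the same color do not cross. At every vertex a curve passes between an upper and a lower edge. We say it moves \emph{down} if it passes from upper to lower, and \emph{up} otherwise.

At a turning vertex, neither the sector between the entering edges nor the sector between the leaving edges is mixed. So (P2) gives the following rule.
\begin{itemize}
\item[(T)] If $s$ and $x$ meet at a turning vertex, then no third strand crosses both of them after this vertex, and none crosses both of them before it.
\end{itemize}

\begin{lemma}\label{lem:descend}
Once a curve turns down, it moves down at every subsequent vertex, and it stays inside the strand from which it turned. Consequently no curve is closed.
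\end{lemma}

\begin{proof}
Suppose the curve turns down at $u$, from $x$ onto $s$. Reflecting the disk reverses the flow and exchanges the colors, so we may assume that the curve continues with the flow. Then $s$ is earlier than $x$. Consider any vertex on the next stretch of the curve, up to and including its next turn, and let $y$ be the other strand there. If the curve arrives by a lower edge, then $y$ is earlier than $s$, and $u$ is inside $y$. But $x$ closes after $s$, and hence after $y$. So both $s$ and $x$ cross $y$ after $u$, contrary to (T). Thus the curve moves down throughout this stretch, and the first claim follows by induction.

A downward step adds one strand to the set of strands that have the current edge on their inside, and it removes none. At the turn $u$ it adds $x$. Finally, a closed curve would have a turn by (P1), and in one of its two directions it would then move down forever.
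\end{proof}

We call the curves \emph{arcs}. The end of an arc with the smaller index is its \emph{left end}.

\begin{definition}
The \emph{word} $w(D)=w_1\cdots w_n$ is given by the following table.
\[
\begin{array}{c|cc}
b_i&\text{left end}&\text{right end}\\\hline
\text{opener}&w_i=1&w_i=2\\
\text{closer}&w_i=3&w_i=4
\end{array}
\]
\end{definition}

The type and the word determine the color of each boundary edge. A noncrossing matching is determined by its left and right ends. So, for a fixed type, knowing $w(D)$ is the same as knowing the openers and the pairs of points joined by arcs.

\begin{example}
A single sink has strands $b_1b_3$ and $b_2b_4$. It is a turning vertex, with a red arc $b_1b_2$ and a blue arc $b_3b_4$. Its word is $1234$.
\end{example}

\subsection{The leading term}
A \emph{labeling} $\phi$ of $D$ assigns an element of $\{1,2,3,4\}$ to each edge. The four labels at a source or sink must be distinct. At a transmitting vertex, the two inward arrows must carry two distinct labels, and the two outward arrows must carry the same two. The \emph{boundary word} $\partial\phi$ has $i$-th letter $a$ if the edge at $b_i$ has label $a$ and points into the disk, and $5-a$ if it has label $a$ and points out.

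In the standard bases, the nonzero matrix entries of the exterior products, coproducts, and duality maps are signed powers of $q$ \cite[\S3]{CKM}. Multiplying out gives
\begin{equation}\label{eq:state}
[D]_q=\sum_\phi\pm q^{e(\phi)}x_{\partial\phi},\qquad e(\phi)\in\mathbb Z,
\end{equation}
where the $x_u$ are the coordinate functionals of the standard tensor basis. We order words $u$ by first comparing the sequences $(\lceil u_i/2\rceil)_i$ lexicographically, and then breaking ties by comparing the words themselves lexicographically.

\begin{theorem}\label{thm:lead}
The word $w(D)$ is the smallest boundary word of a labeling, and it comes from exactly one labeling. Thus $[D]_q$ is $\pm q^ax_{w(D)}$ plus a linear combination of the $x_u$ with $u>w(D)$.
\end{theorem}

\begin{proof}
Let $\phi$ be a labeling with boundary word $u$. Its \emph{current} follows the arrow on edges labeled $1$ or $2$, and opposes the arrow on edges labeled $3$ or $4$. At every vertex, two edges of the current come in and two go out. So there is a function $g$ on faces, with $g(F_0)=0$, that is larger by one on the left of each edge of the current than on its right. The depth $d$ arises in the same way from the flow. Note that $g(F_k)-g(F_{k-1})$ is $1$ if $u_k\le2$ and $-1$ otherwise.

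Lemma~\ref{lem:depth} gives $g\le d$. Hence $u>w(D)$ unless $g=d$ on all boundary faces. In that case $g=d$ everywhere, by downward induction on depth: an interior face $F$ has a deeper neighbor $F'$, and $g(F)\ge g(F')-1=d(F)$. So it remains to consider labelings whose current is the flow.

In these, red edges have labels in $\{1,2\}$ and blue edges have labels in $\{3,4\}$. The vertex conditions say exactly that the label along an arc stays the same at straight vertices and changes at turns. There are no closed curves, so the labelings are given by one of two choices on each arc. An arc has an odd number of turns exactly when its ends are both openers or both closers. It follows that one of its ends has an odd letter in $u$ and the other has an even letter, and the two choices exchange these. The smallest word arises exactly when every left end is odd, and this word is $w(D)$.
\end{proof}

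\begin{corollary}\label{cor:moves}
Moves preserve $w(D)$.
\end{corollary}

\begin{proof}
ASM moves preserve $\pm[D]_q$, and hence its leading word. Near a directed triangular face, each of the three strands has a constant color. The colors are not all equal, since by Lemma~\ref{lem:depth} the flow does not circle a face. So a Yang--Baxter move slides a curve of one color across a turning vertex of the other color, and the arcs keep their ends.
\end{proof}

\section{The word determines the configuration}\label{sec:unique}

The following is the main step in the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:unique}
Two reduced configurations with the same type and the same word are equivalent.
\end{theorem}

We prove it in Section~\ref{sec:induction}, after two lemmas.

\subsection{Moving the base face}
Let $h_k=d(F_k)$, and let $a_k$ be the number of arcs with exactly one end among $b_1,\dots,b_k$. Both numbers can be read from the word.

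\begin{lemma}\label{lem:rotate}
The type and word of a reduced configuration determine its word with respect to every base face. They also determine which boundary points are joined by strands.
\end{lemma}

\begin{proof}
Let $\ell$ be the strand at $b_1$, with closer $b_m$. It suffices to determine $m$ and the word for the base face $F_1$.

\smallskip\noindent\emph{Step 1: cutting along $\ell$.}
Start at a vertex of $\ell$, on an edge of the other strand $r$, and follow the arc away from $\ell$. We claim that it reaches the boundary without meeting $\ell$ again.

Suppose it first turns at a vertex $u$ not on $\ell$, where $r$ meets $x$, and that this turn is up. If we set out with the flow, then $u$ is outside $\ell$ and $x$ is earlier than $r$. So $x$ opens inside $\ell$, and both $x$ and $r$ cross $\ell$ before $u$. If we set out against the flow, then $u$ is inside $\ell$ and $x$ is later than $r$. So $x$ closes outside $\ell$, and both cross $\ell$ after $u$. Each case contradicts (T), so the first turn is down. A path returning to $\ell$ must turn, by (P1), and its first turn from either end would be down. This contradicts Lemma~\ref{lem:descend} and proves the claim.

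Each vertex of $\ell$ thus starts one \emph{inner} and one \emph{outer} piece of an arc. Let $I\subseteq\{2,\dots,m-1\}$ and $O\subseteq\{m+1,\dots,n\}$ index the ends of these pieces, so that $|O|=h_m$. An arc that meets $\ell$ either crosses it at a straight vertex or runs along a segment of it. In the order of the flow, such a segment begins at $b_1$ or at a turn onto an outer piece, and it ends at $b_m$ or at a turn onto an inner piece. Therefore
\begin{equation}\label{eq:old}
\text{the arcs meeting $\ell$ match $\{1\}\cup O$ with $I\cup\{m\}$.}
\end{equation}

\smallskip\noindent\emph{Step 2: finding $m$.}
Let $b_j$ be the other end of the arc at $b_1$. By \eqref{eq:old}, we have $j\le m$ and $a_m=|O|=h_m$. If $j\le k<m$, then $F_k$ has depth $h_k-1$ with respect to the base face $F_1$. By Lemma~\ref{lem:depth}, some dual path from $F_1$ to $F_k$ crosses only $h_k-1$ edges. It must cross every arc counted by $a_k$, since none of these ends at $b_1$. So $a_k<h_k$, and
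\begin{equation}\label{eq:m}
m=\min\{k\ge j: a_k=h_k\}.
\end{equation}
The set $\{1,m\}\cup I\cup O$ consists of the ends of the arc at $b_1$ and of the arcs counted by $a_m$. Hence $I$ and $O$ are determined as well.

\smallskip\noindent\emph{Step 3: the new word.}
Moving the base face to $F_1$ reverses the flow on $\ell$ and on no other strand. So we know the new openers and the new colors at the boundary. The arcs that miss $\ell$ are unchanged, as are the inner and outer pieces. The reasoning behind \eqref{eq:old} now shows that
\begin{equation}\label{eq:new}
\text{the new arcs meeting $\ell$ match $\{m\}\cup O$ with $\{1\}\cup I$.}
\end{equation}
These two sets lie in disjoint intervals, so in each color there is only one such noncrossing matching.
\end{proof}

\subsection{Shortening an arc}

\begin{lemma}\label{lem:ladder}
Suppose that an arc of a reduced configuration joins a closer $b_i$ to an opener $b_{i+1}$, where $i<n$. Then after ASM moves this arc has three edges and turns at both of its vertices.
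\end{lemma}

\begin{proof}
Let $r'$ and $r$ be the strands at $b_i$ and $b_{i+1}$. Neither point is on or inside the strand of the other. So the arc turns, and by Lemma~\ref{lem:descend} its first turn from either end is up. It therefore has a straight segment, on some strand $x$, from which it turns down at both ends. Let $p$ and $p'$ be the strands met at the beginning and the end of this segment, in the order of the flow. Then $p$ is earlier than $x$, and $x$ is earlier than $p'$.

The vertex $p\cap x$ is outside $p'$. If $p$ crossed $p'$, it would do so after this vertex, as $x$ does, contrary to (T). So $p$ closes before $p'$ opens. By Lemma~\ref{lem:descend}, one end of the arc is the closer of $p$ or, if there are further turns, lies inside $p$. The other end is the opener of $p'$ or lies inside $p'$. The two ends are adjacent, so $p=r'$, $p'=r$, and there are no further turns.

Say the arc is red, and let $R$ be the region it cuts off (Figure~\ref{fig:ladder}). By (T) at the two turns, a strand through $R$ does not cross the side on $x$. So it is a \emph{rung} flowing from $r'$ to $r$. The arc goes straight at the ends of each rung, so these ends are blue. If two rungs crossed in $R$, they would form a triangle with $r'$ in which both point toward $r'$, contrary to (P2). Hence $R$ is a ladder.

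If there is a rung, the face of the ladder along $x$ has three red sides and one blue side, and none of its sectors is mixed. The ASM move at this face makes the rung red, and the arc now turns onto it. Repeat until no rung is left.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\draw[gray] (-.7,0)--(2.7,0);
\draw[red,thick,->] (0,3)--(0,0);
\draw[red,thick,->] (0,3)--(2,3);
\draw[red,thick,->] (2,0)--(2,3);
\draw[blue,thick,dashed,->] (2,2)--(0,2);
\draw[blue,thick,dashed,->] (2,1)--(0,1);
\node[below] at (0,0){$b_i$};
\node[below] at (2,0){$b_{i+1}$};
\node[left] at (0,1.5){$r'$};
\node[right] at (2,1.5){$r$};
\node[above] at (1,3){$x$};
\node at (4,1.5){$\longrightarrow$};
\begin{scope}[xshift=6cm]
\draw[gray] (-.7,0)--(2.7,0);
\draw[red,thick,->] (0,2)--(0,0);
\draw[red,thick,->] (0,2)--(2,2);
\draw[red,thick,->] (2,0)--(2,2);
\draw[blue,thick,dashed,->] (0,2)--(0,3);
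\draw[blue,thick,dashed,->] (2,3)--(0,3);
\draw[blue,thick,dashed,->] (2,3)--(2,2);
\draw[blue,thick,dashed,->] (2,1)--(0,1);
\node[below] at (0,0){$b_i$};
\node[below] at (2,0){$b_{i+1}$};
\end{scope}
\end{tikzpicture}
\caption{An ASM move lowers the red (solid) arc by one rung. The arrows are those of the configuration.}
\label{fig:ladder}
\end{figure}

\subsection{The induction}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $D_1,D_2$ be the two configurations. By Lemma~\ref{lem:rotate} their strands have the same endpoints, so they have the same number of vertices. We induct on the number of vertices plus the number of strands, the empty case being trivial. By Corollary~\ref{cor:moves}, we are free to apply moves.

Let $b_m$ be the first closer, and let $\ell$ be its strand. If $\ell$ opens at $b_{m-1}$, it is a single edge. Delete it from both configurations and use induction.

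Otherwise the strand $r$ that opens at $b_{m-1}$ crosses $\ell$. By Corollary~\ref{cor:ear}, we may assume that in both configurations the crossing is a vertex $v$ adjacent to $b_{m-1}$ and $b_m$. Let $t$ be the edge of $\ell$ entering $v$.

\emph{It suffices to give $t$ the same arrow in $D_1$ and $D_2$.} Indeed, all four arrows at $v$ then agree. Push the boundary past $v$. Every strand keeps its flow, and each of the two passages of an arc through $v$ joins a boundary edge to an inner edge, in the same way in $D_1$ and $D_2$. So the smaller configurations have the same type and word, and induction applies.

If the boundary sector at $v$ is mixed, then $v$ is transmitting, and the arrow on $t$ is forced. If $\ell$ opens at $b_{m-2}$, then $t$ is a boundary edge, and its arrow is again forced. In the remaining case, the boundary sector is not mixed, and the strand $r'$ that opens at $b_{m-2}$ crosses $\ell$. The sector opposite the boundary sector is not mixed either, so by (P2) the strand $r'$ does not cross $r$.

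Reversing both boundary edges at $v$ commutes with all moves, because $v$ never lies on a directed triangular face. It preserves reducedness, and it simply exchanges the ends at $b_{m-1}$ and $b_m$ of two arcs. Doing this in both configurations if necessary, we may assume that one of the arrows at $b_{m-2}$ and $b_{m-1}$ points into the disk and the other points out.

Now take as base the face just after the closer of $r$. The two words still agree, by Lemma~\ref{lem:rotate}. The flow on $r'$ is reversed, while $\ell$ and $r$ keep theirs. So $b_{m-2}$ is a closer and $b_{m-1}$ is an opener, and their edges have the same color, say red. If the arrows on $t$ differ, we may suppose that $t$ is red in $D_1$. Apply Corollary~\ref{cor:ear} to $D_1$ with $v$ removed, so that $r'$ crosses $\ell$ at the other end of $t$, next to $b_{m-2}$. The edge at $b_{m-2}$, the edge $t$, and the edge at $b_{m-1}$ now form a red arc.

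Hence $D_2$ also has an arc from $b_{m-2}$ to $b_{m-1}$. By Lemma~\ref{lem:ladder}, ASM moves make this arc turn at $v$. Then $t$ is red in $D_2$ as well, as required.
\end{proof}

\section{The web basis}\label{sec:basis}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:dict}, a contracted graph $G$ without isolated components is top fully reduced exactly when $D(G)$ is top and reduced.

\smallskip\noindent\emph{Spanning.}
By (W1), it suffices to show that every $[G]_q$ lies in the span $B$ of $\mathscr{B}_q^{\uc}$. We induct on the cycle rank. By (W2), we may assume that $G$ is contracted and has no isolated components. By (W2), (W4), and induction, moves preserve $\pm[G]_q$ modulo $B$. If $D(G)$ is not reduced, moves lead to a graph with a face as in (W3), whose invariant lies in $B$ by induction. If $D(G)$ is reduced, moves lead to a top fully reduced graph, by Lemma~\ref{lem:top}.

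\smallskip\noindent\emph{Independence.}
Let $G,G'$ be top fully reduced of type $\uc$, and suppose that $D(G)$ and $D(G')$ have the same word. They are equivalent by Theorem~\ref{thm:unique}, and so they are related by ASM moves, by Lemma~\ref{lem:top}. Hence $[G]_q=\pm[G']_q$. Distinct members of $\mathscr{B}_q^{\uc}$ therefore have distinct words. By Theorem~\ref{thm:lead}, their images under the linear map \eqref{eq:claw} have distinct leading terms, so they are linearly independent.

\smallskip\noindent\emph{Rotation.}
The definition of a top fully reduced graph does not refer to the numbering of the boundary. So rotation-invariance follows from (W1).
\end{proof}

\section{Tableaux and promotion}\label{sec:tableaux}

We now deduce Theorem~\ref{thm:B}. We first recall the terms in it, in the notation used above.

Given a word $w$ and the boundary arrows, let $\lambda^0=0\in\mathbb Z^4$. Obtain $\lambda^k$ from $\lambda^{k-1}$ by adding $\mathbf e_{w_k}$ if the arrow at $b_k$ points in, and by subtracting $\mathbf e_{5-w_k}$ if it points out. A \emph{rectangular fluctuating tableau} of type $\uc$ may be identified with a word that increases strictly along each claw, for which every $\lambda^k$ is weakly decreasing and $\lambda^n$ is constant. Their number is the dimension of the invariant space \cite[Prop.~2.10]{Fluct}.

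One step of promotion has the following description \cite[Prop.~8.22]{Fluct}. Suppose that the arrow at $b_1$ points in. Put $j_0=1$, and for $i=1,2,3$ let $j_i$ be the least $k\ge j_{i-1}$ with $\lambda^k_i=\lambda^k_{i+1}$. Subtract $1$ modulo $4$ from the letters in positions $j_0,\dots,j_3$ in turn, and move the first letter to the end. Then $\prom_i(1)=j_i$, and the other values of $\prom_i$ are read in the same way after further steps. If the arrow at $b_1$ points out, the same rule holds with the rows in reverse order. Promotion in type $\uc$ consists of $|c_1|$ steps.

On $D(G)$, the trips of \cite{GPPSS} take the following form. The $\trip_2$ paths are the strands. A $\trip_1$ path turns left when its own edge and the edge to its left both point toward the vertex. It turns right when its own edge and the edge to its right both point away, and otherwise it goes straight. The rule for $\trip_3$ is the mirror image.

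\begin{proof}[Proof of Theorem~\ref{thm:B}]
Send the class of a contracted fully reduced graph $G$ to $w=w(D(G))$. This is well defined and injective, by Lemma~\ref{lem:dict}, Corollary~\ref{cor:moves}, and Theorem~\ref{thm:unique}. Among the arcs counted by $a_k$, exactly $\lambda_1^k-\lambda_2^k$ are red and $\lambda_3^k-\lambda_4^k$ are blue. Also $2(\lambda_2^k-\lambda_3^k)=h_k-a_k$, which is nonnegative by Lemma~\ref{lem:depth}. All three numbers vanish for $k=n$. The labels on a claw are distinct and may be permuted, so by Theorem~\ref{thm:lead} the word increases along each claw. Thus $w$ is a tableau. By Theorem~\ref{thm:A}, the number of words that occur is the dimension of the invariant space, so the map is onto.

For promotion, we use the notation of the proof of Lemma~\ref{lem:rotate}. Reversing all arrows exchanges the colors, exchanges $\trip_1$ with $\trip_3$, and reverses the rows. So we may assume that the edge at $b_1$ is red. Then $j_1=j$, and $j_2=m$ by \eqref{eq:m}. Further, $j_3$ is the last blue point of $O$, or $m$ if there is none. By \eqref{eq:new}, the new arc at $b_1$, which is blue, ends at $b_{j_3}$. Comparing \eqref{eq:old} with \eqref{eq:new}, the only changes away from position $m$ are that $w_1=1$ becomes $4$, and that the right ends at $j_1$ and $j_3$ become left ends. So the new word agrees with the promoted word away from $m$. They also agree at $m$, because $\lambda^n$ is constant for both.

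Finally, the arc from $b_1$ reaches every vertex by an upper edge, because $\ell$ is the earliest strand and Lemma~\ref{lem:descend} applies. It turns exactly when the adjacent lower edge is red. That edge is on its left when it runs with the flow, and on its right when it runs against the flow. This is the $\trip_1$ rule, so $\trip_1(1)=j_1$. By reflection, the new arc from $b_1$ follows the $\trip_3$ rule, so $\trip_3(1)=j_3$. Also $\trip_2(1)=m=j_2$. Repeating at each base face gives $\trip_i=\prom_i$ for $i=1,2,3$.
\end{proof}

\end{document}
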